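\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\title{The geproci property by a change of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite subset of $\P^3$ is $(a,b)$-geproci when its general projection to a plane is a complete intersection of curves of degrees $a$ and $b$. In 2023 Kettinger proved that the $\F_q$-rational points of $\P^3$ form a $(q+1,q^2+1)$-geproci half grid.

Here we give a simpler proof. In suitable coordinates the projected points are $(s,s^q,s^{q^2})$. The equations of both curves can be read off from the exponents, and the first curve is the graph $y=x^{q+1}$. Intersecting the two comes down to counting the roots of a polynomial in one variable.
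\end{abstract}

\section{Introduction}

A finite set that spans $\P^3$ seldom looks like a complete intersection when viewed from a general point. The sets that do were first studied in characteristic 0, notably in \cite{CM} and \cite{CFFHMSS}, and are surveyed in \cite{F}. We will start by recalling the terminology of \cite{K}. Throughout, $K$ is an algebraically closed field.

\begin{defn}
A finite set $Z\subseteq\P^3_K$ is $(a,b)$-\textbf{geproci} if, for all $P$ in a nonempty open subset of $\P^3_K$, the projection $\overline{Z}$ of $Z$ from $P$ to a plane is the scheme-theoretic intersection of two curves of degrees $a\leq b$. We write $\{a,b\}$ when the degrees may come in either order.
\end{defn}

The obvious examples are complete intersections inside a plane, and grids.

\begin{defn}
Suppose each of $a$ mutually skew lines meets each of $b$ other mutually skew lines. The set of $ab$ intersection points is a \textbf{grid}. A geproci set is \textbf{nontrivial} if it is neither coplanar nor a grid. A nontrivial $\{a,b\}$-geproci set is a \textbf{half grid} if it consists of $a$ points on each of $b$ mutually skew lines.
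\end{defn}

The main theorem of Kettinger's paper \cite[Theorem 1]{K} says that the set $Z$ of all $\F_q$-rational points of $\P^3$ is a $(q+1,q^2+1)$-geproci half grid. His proof introduces a $4\times4$ determinant of degree $q+1$ and verifies that it defines a cone with vertex $P$. It then builds a second cone from a covering of $Z$ by skew lines, excludes common components by showing that the first cone contains no rational line, and concludes with B\'ezout's theorem. The sketch in \cite[Theorem 3.11]{F} follows the same plan, with a quicker check that the determinant is a cone. The theorem can also be deduced from the general characterization of geproci sets on skew lines in \cite[Theorem 3.0.3]{Skew}, which then carries the difficulty.

We will replace these steps with one change of coordinates, chosen so that $P=(0,0,0,1)$ and every rational point has the form $(s,s^q,s^{q^2},s^{q^3})$. Both plane curves are then visible at once. Because one of them is a graph, we can intersect them by substitution. There are no cones to construct, no restrictions to rational lines to compute, and no appeal to B\'ezout's theorem. Skew lines enter only when we check the definition of a half grid. The entire argument is Lemma \ref{coords} and the proof of Theorem \ref{main}, and it quotes no result about geproci sets.

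The tools are classical. The determinant $\Delta$ below is Moore's \cite{M}, polynomials of the form $\sum c_is^{q^i}$ were studied by Ore \cite{O}, and the substitution $x=s^{q-1}$ turns them into Abhyankar's projective polynomials \cite{A}. With $s$ ranging over $\F_{q^n}$, the coordinates $(s,s^q,\dots,s^{q^{n-1}})$ are standard in finite geometry, where they are used to describe special projections of subgeometries; see for instance \cite[Proposition 4.1]{CZ}. Additive polynomials have also been used to build a different family of geproci sets, supported on concurrent lines \cite{Conc}. What we add is the observation that such coordinates can be adapted to a \emph{general} center of projection, and that they exhibit the complete intersection.

\section{The Geproci Property for Rational Points}

From now on $K$ contains $\F_q$; for example, $K=\overline{\F}_q$. As in \cite{K}, we write $\P^3_{\F_q}\subseteq\P^3_K$ for the set of $\F_q$-rational points. It has
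$$N=q^3+q^2+q+1=(q+1)(q^2+1)$$
elements.

\subsection{Frobenius Coordinates}

For $P=(p_0,p_1,p_2,p_3)$, let $\Delta(P)=\det\big(p_j^{q^i}\big)_{0\leq i,j\leq3}$. The 24 monomials in the expansion of $\Delta$ are distinct, so $\Delta$ is a nonzero form and $\Delta(P)\neq0$ for general $P$.

\begin{defn}
The \textbf{conjugates} of a linear form $\ell=\sum_{j=0}^3h_jX_j$ over $K$ are the linear forms $\ell_i=\sum_{j=0}^3h_j^{q^i}X_j$ for $i\geq0$.
\end{defn}

\begin{lemma}\label{coords}
If $\Delta(P)\neq0$, then there is a linear form $\ell$ such that $(\ell_0,\ell_1,\ell_2,\ell_3)$ is a system of coordinates on $\P^3_K$ in which $P=(0,0,0,1)$.
\end{lemma}

\begin{proof}
Since $\ell_i(P)^{q^{3-i}}=\sum_jp_j^{q^{3-i}}h_j^{q^3}$, the conditions
$$\ell_0(P)=\ell_1(P)=\ell_2(P)=0,\qquad\ell_3(P)=1$$
amount to four linear equations in the unknowns $h_j^{q^3}$, with determinant $\pm\Delta(P)\neq0$. Solving them and taking $q^3$-th roots gives $\ell$.

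If $\ell_0,\dots,\ell_3$ were dependent, we would have $\ell_k=\sum_{i<k}\gamma_i\ell_i$ for some $k\leq3$. Raising all coefficients to the power $q^{3-k}$ would express $\ell_3$ as a combination of $\ell_0,\ell_1,\ell_2$, and evaluating at $P$ would give $1=0$.
\end{proof}

\begin{thm}[Kettinger]\label{main}
For every prime power $q$, the set $Z=\P^3_{\F_q}\subseteq\P^3_K$ is a $(q+1,q^2+1)$-geproci half grid.
\end{thm}

\begin{proof}
Fix $P$ with $\Delta(P)\neq0$ and take $\ell$ from Lemma \ref{coords}. First we will compute the projection. Let $v\in\F_q^4$ be nonzero and put $s=\ell(v)$. Then $\ell_i(v)=s^{q^i}$ for all $i$, so the new coordinates of $v$ are $(s,s^q,s^{q^2},s^{q^3})$. In particular $s\neq0$, so $\ell$ is injective on $\F_q^4$. Projection from $P$ drops the last coordinate, and so sends $v$ to
$$(1,x,y),\qquad\text{where }x=s^{q-1}\text{ and }y=s^{q^2-1}.$$
The value of $x$ determines $s$, and hence $v$, up to a factor in $\F_q^*$. Thus $\overline{Z}$ consists of $N$ points with distinct $x$-coordinates.

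Next we will read off the curves. Since $\ell_0,\dots,\ell_3$ is a basis for the linear forms, we can write $\ell_4=c_0\ell_0+c_1\ell_1+c_2\ell_2+c_3\ell_3$. Evaluating at $v$ gives $s^{q^4}=c_0s+c_1s^q+c_2s^{q^2}+c_3s^{q^3}$. Dividing by $s$ yields the second of the following equations, and the first is immediate:
\begin{equation}\label{curves}
y=x^{q+1},\qquad\qquad y^{q^2+1}=c_0+c_1x+c_2y+c_3xy^q.
\end{equation}
So $\overline{Z}$ lies on these two curves, of degrees $q+1$ and $q^2+1$.

The curves do not meet at infinity, because their terms of top degree are $x^{q+1}$ and $y^{q^2+1}$. Substituting the first equation into the second shows that their intersection is defined by the ideal $(y-x^{q+1},f(x))$, where $f$ is monic of degree $N$. The $N$ distinct $x$-coordinates of $\overline{Z}$ are roots of $f$, so they are all of its roots and each is simple. Hence the intersection is the reduced set $\overline{Z}$, and $Z$ is $(q+1,q^2+1)$-geproci.

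Finally we will check that $Z$ is a half grid, using the classical construction of \cite{BB}. Identify $\F_q^4$ with $\F_{q^2}^2$. Its $q^2+1$ one-dimensional $\F_{q^2}$-subspaces cover it and are pairwise complementary. They therefore span $q^2+1$ mutually skew lines of $\P^3_K$ covering $Z$, with $q+1$ points of $Z$ on each. The set $Z$ spans $\P^3_K$, so it is not coplanar. No line has more than $q+1$ rational points, so a grid inside $Z$ has at most $(q+1)^2<N$ points. Thus $Z$ is nontrivial, and it is a half grid.
\end{proof}

\begin{rmk}
A complete intersection of type $(q+1,q^2+1)$ lies on only one curve of degree $q+1$. So the determinantal cone of \cite{K} is, in our coordinates, the binomial surface $\ell_1^{q+1}=\ell_0^q\ell_2$.
\end{rmk}

\begin{rmk}
The condition $\Delta(P)\neq0$ is sharp. By \cite{M}, $\Delta(P)=0$ exactly when $P$ lies on a plane defined over $\F_q$. Projection from such a point $P\notin Z$ either identifies two points of $Z$, or produces $q^2+q+1$ points on a line, which every curve of degree at most $q^2+1$ through $\overline{Z}$ must then contain. In neither case is $\overline{Z}$ a complete intersection of type $(q+1,q^2+1)$.
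\end{rmk}

\subsection{Partial Spreads}

The proof of Theorem \ref{main} is complete, and nothing below is needed for it. We will now see that the same coordinates give the geproci assertions of \cite[Corollary 1 and Theorem 2]{K}, from which Kettinger obtains his non-half grids.

\begin{defn}
A \textbf{partial spread} is a nonempty set of mutually skew lines defined over $\F_q$. It is a \textbf{spread} if it covers $Z=\P^3_{\F_q}$.
\end{defn}

Keep $P$ and the coordinates $x,y$ as above, and let $C$ be the projective closure of $y=x^{q+1}$. For $Y\subseteq Z$, let $f_Y$ be the product of the factors $x-t$, where $t$ runs over the $x$-coordinates of $\overline{Y}$. When $|Y|=m(q+1)>0$, we will say that a polynomial $g(x,y)$ of degree at most $m$ \emph{cuts out} $Y$ if $g(x,x^{q+1})=f_Y(x)$. Comparing degrees shows that such a $g$ contains the monomial $y^m$. So the curve $g=0$ has degree $m$ and misses $(0,0,1)$, the only point of $C$ at infinity. Substituting as before, we find that $\overline{Y}$ is the complete intersection of this curve with $C$.

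\begin{prop}\label{partial}
Let $W$ be the set of rational points on a partial spread of $n$ lines. Then $\overline{W}$ is the complete intersection of $C$ with the union of the $n$ projected lines, so $W$ is $\{q+1,n\}$-geproci. If $n<q^2+1$, then $Z\setminus W$ is $\{q+1,q^2+1-n\}$-geproci.
\end{prop}

\begin{proof}
Let $L$ be the set of rational points on one of the lines, and let $\lambda(x,y)=0$ be the line through $\overline{L}$. The nonzero polynomial $\lambda(x,x^{q+1})$ has degree at most $q+1$ and is divisible by $f_L$. After scaling, then, $\lambda=y-\alpha x-\beta$ and $f_L=x^{q+1}-\alpha x-\beta$. The product of the $n$ polynomials $\lambda$ therefore cuts out $W$.

For the complement we will remove one line at a time; this is an explicit case of the liaison argument of \cite[Lemma 4.5]{CFFHMSS}. Suppose $g$ has degree $m$ and cuts out a set $Y\supsetneq L$. Then $g(x,\alpha x+\beta)$ vanishes at the roots of $f_L$, so it equals $u(x)f_L(x)$, where $u=0$ or $\deg u\leq m-q-1$. The polynomial $g+u(x)(y-x^{q+1})$ has degree at most $m$ and vanishes on the line $\lambda=0$, so it equals $\lambda g_1$ with $\deg g_1\leq m-1$. Setting $y=x^{q+1}$ gives $f_Y=f_L\cdot g_1(x,x^{q+1})$, so $g_1$ cuts out $Y\setminus L$. The second equation of \eqref{curves} cuts out $Z$, and $n$ such steps finish the proof.
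\end{proof}

In particular, the curve of degree $q^2+1$ in Theorem \ref{main} may be replaced by the union of the projected lines of any spread.

\subsection{An Example}

\begin{ex}
Let $\F_{q^4}=\F_q(\theta)$ and $P=(1,\theta,\theta^2,\theta^3)$. Then $\Delta(P)$ is the Vandermonde determinant of the four conjugates of $\theta$, so it is nonzero. The linear system in Lemma \ref{coords} is defined over $\F_{q^4}$, so $\ell$ is too, and $\ell_4=\ell_0$. The equations \eqref{curves} become
$$y=x^{q+1},\qquad y^{q^2+1}=1.$$
For $q=2$, the fifteen points of $\P^3_{\F_2}$ project to the points $(\zeta,\zeta^3)$ with $\zeta^{15}=1$. This is the intersection of the cuspidal cubic $y=x^3$ with the five lines $y^5=1$.
\end{ex}

\end{document}
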